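\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\title{Forward Induction with Uncountably Many Conditioning Events}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We study forward induction in multistage games where players observe actions from a continuum. First, we show that the finite theory does not extend: in a two-player, two-stage game with compact action sets and continuous payoffs, Rationality and Common Strong Belief in Rationality (RCSBR) holds at no state of the universal type structure. We then give a replacement. In every compact continuous game, with payoff uncertainty and possibly infinite horizon, the outcomes of $\eps$-Strong Rationalizability converge to a nonempty compact set. This set is upper hemicontinuous in payoffs and is the usual one in finite games. When each action set is finite or has no isolated points, we characterize it in the topology-free universal type structure. In particular, once cheap talk is added, it is precisely the set of outcomes of exact rationality and a graded form of common strong belief.
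\end{abstract}

\begin{quote}\small
\emph{``\dots a subgame should not be treated as a separate game, because it was preceded by a very specific form of preplay communication\dots''}\hfill Kohlberg \& Mertens (1986)
\end{quote}

\section{Introduction}

\subsection{Motivation \& Results}

A player reasons by forward induction when she explains an unexpected move by attributing to her opponents as much strategic sophistication as the move allows. In finite games the idea has a settled form. The solution concept is Strong Rationalizability (Pearce 1984; Battigalli 1997). It is never empty, and it describes the behavior implied by RCSBR in the universal type structure (Battigalli \& Siniscalchi 2002).

Prices, offers and forecasts, however, usually range over intervals. Once such a move is observed, there are uncountably many conditioning events and the theory no longer applies. Friedenberg (2019, Remark A.1) and Guo \& Shmaya (2021, Section 4.2) meet this obstacle in applications. Guarino (2024) constructs a universal type structure for arbitrary families of conditioning events. In his Section 6.2 he proposes to use it to characterize, through RCSBR, a version of Strong Rationalizability for these games that is still to be defined. We take up this problem and obtain three results.

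Theorem 1 shows that RCSBR itself cannot do the job, since it can be empty in a compact continuous game. The cause is not measurability. In our example one argument drives the first-stage actions to zero, while forward induction rules out zero.

Theorem 2 supplies a solution concept. We run Pearce's procedure with $\eps$-best replies and let $\eps$ vanish. Strong belief is not monotone, so it is not clear in advance that different values of $\eps$ give related predictions. We show that the outcome sets are nested. Moreover, the least tolerance that an outcome needs is continuous in the outcome and Lipschitz in the payoffs, uniformly in the number of rounds. We call the outcomes that need no tolerance \emph{virtually strongly rationalizable}. They exist in every compact continuous game.

Theorem 3 is the main result. It gives this concept an epistemic foundation with infinitely many orders of strong belief and unrestricted countably additive beliefs. In the given game, approximate rationality and common strong belief in it is nonempty, for a suitable notion of approximation, and its outcomes converge to the virtually strongly rationalizable ones. In the cheap-talk extension the limit is attained. There the players are \emph{exactly} rational, and a surprised player keeps the strongest tenable hypothesis from a list in which opponents are ever more sophisticated and ever more accurate.

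The main difficulty is the passage from all finite orders to infinite order, because we have no useful compact topology on strategies or types. We replace types by \emph{forecasts}, which record beliefs only up to the next observation of a continuum move and which form compact spaces. We take limits of forecasts and then turn them back into types.

\subsection{Related Literature}

The closest work is Battigalli \& Tebaldi (2019), who characterize Strong Rationalizability when infinite action sets occur only at terminal stages; see also Battigalli (2003). The structures of Battigalli \& Siniscalchi (1999) and De Vito (2023) have countably many conditioning events. Brandenburger, Friedenberg \& Keisler (2008) and Friedenberg \& Keisler (2021) prove impossibility results for finite games, driven by properties of the type structure. Ours is driven by the game.

For equilibrium concepts, the difficulties caused by observed continuum moves are well known. Harris, Reny \& Robson (1995) restore existence by public randomization, Manelli (1996) by cheap talk, and Myerson \& Reny (2020) by approximate optimality. Greinecker, Meier \& Podczeck (2026) assume that such moves are observed with noise. We borrow cheap talk and conditional $\eps$-optimality from this literature. As in Simon \& Zame (1990), indifference at the second stage of our example resolves a discontinuity at the first.

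Order independence in finite games is due to Chen \& Micali (2013) and Perea (2018). Our Proposition 1 adapts the method of intermediate procedures of Perea (2018) and Battigalli \& Catonini (2026) to approximate best replies in infinite games. The use of self-generating sets follows Abreu, Pearce \& Stacchetti (1990).

\subsection{Synopsis}

Section 2 defines games and procedures, and Section 3 the epistemic notions. Section 4 contains the theorems. Section 5 discusses their scope and Section 6 gives applications. Appendix A lists facts from measure theory. Appendices B and C prove the two propositions used in Section 4.

\section{Mathematical Preliminaries}

\subsection{Games}

A \emph{game} $\Gamma$ has a finite set $I$ of at least two players. Player $i$ has a nonempty set $\Theta_i$ of privately known payoff types and, at each stage $t\ge1$, a nonempty set $A_i^t$ of actions. Actions are observed after each stage. A \emph{history of stage $t$} is a sequence $h=(a^1,\dots,a^{t-1})$ of action profiles. The set of \emph{outcomes} is $O:=\Theta\times\prod_tA^t$, and the payoffs $u_i:O\to\mathbb R$ are bounded. We write $\|u\|:=\max_i\sup|u_i|$. An inactive player has one action, so finite horizons and perfect information are special cases.

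The game is \emph{continuous} if all $\Theta_i$ and $A_i^t$ are compact metric spaces and $u$ is continuous. It is \emph{regular} if, in addition, each $A_i^t$ is finite or has no isolated points. The \emph{cheap-talk extension} $\Gamma^c$ replaces each infinite set $W$ among the $\Theta_i$ and $A_i^t$ by $W\times[0,1]$. Payoffs ignore the added labels. Deleting the labels from an outcome of $\Gamma^c$ gives its \emph{content}.

A strategy $s_i$ assigns an action to each history. A \emph{plan} is a pair $\omega_i=(\theta_i,s_i)$, and $\Omega_i$ is the set of plans. A plan \emph{allows} $h$ if it prescribes all of $i$'s actions in $h$; such plans form $\Omega_i(h)$. For a product set $X=\prod_iX_i\subseteq\Omega$, let $\out(X)$ be its set of outcomes. Let $H(X_i)$ be the set of histories allowed by some member of $X_i$, and put $H(X_{-i}):=\bigcap_{j\ne i}H(X_j)$ and $H(X):=\bigcap_jH(X_j)$.

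\subsection{Elimination Procedures}

A \emph{standard} is a pair $r=(w,\eps)$ of bounded payoffs $w$ and a tolerance $\eps\ge0$. A plan in $\Omega_i(h)$ is \emph{$r$-optimal at $h$} against a belief on $\Omega_{-i}(h)$ if no other strategy allowing $h$ raises the expectation of $w_i$ by more than $\eps$. We write
\[
(w,\eps)\sqsubseteq(w',\eps')\quad\text{if}\quad \eps+2\|w-w'\|\le\eps'.
\]
This relation is transitive. If $r\sqsubseteq r'$, then $r$-optimality implies $r'$-optimality.

A \emph{simple system} for $\omega_i$ assigns to each $h$ allowed by $\omega_i$ a finitely supported probability $\mu_h$ on $\Omega_{-i}(h)$, updated by Bayes' rule along histories whenever possible. A \emph{chain} is a decreasing sequence of product sets starting with $X^0=\Omega$. The system \emph{respects} the chain $(X^0,\dots,X^n)$ if $\mu_h(X^m_{-i})=1$ whenever $m\le n$ and $h\in H(X^m_{-i})$. Let $\BR_r(X^0,\dots,X^n)$ be the product set of the plans that are $r$-optimal, at every history they allow, against some simple system respecting the chain. Standards $r_1\sqsupseteq r_2\sqsupseteq\cdots$ \emph{generate} the chain
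\[
X^n:=\BR_{r_n}(X^0,\dots,X^{n-1}).
\]
In a finite game, the constant standard $(u,0)$ generates Strong Rationalizability.

\begin{definition}[Virtual Strong Rationalizability]
For $\eps>0$, let $O^n_\eps:=\out(X^n)$, where the chain is generated by the constant standard $(u,\eps)$, and let $O_\eps:=\bigcap_nO^n_\eps$. The set of virtually strongly rationalizable outcomes is $O^*:=\bigcap_{\eps>0}O_\eps$. We also put $\rho(o;u):=\inf\{\eps>0:o\in O_\eps\}$.
\end{definition}

Finite supports keep this definition free of measurability conditions. The types introduced next are not restricted in this way.

\section{Type Structures}

\subsection{Basic Definition}

In the epistemic analysis, all strategies are Borel. A \emph{Borel family} is a map $p\mapsto\omega(p)$ from a standard Borel space to $\Omega$ such that $\theta(p)$ and $s(p)(h)$ are Borel in $(p,h)$. We give $\Omega$ the largest $\sigma$-algebra that makes every Borel family measurable. Then every mixed strategy in the sense of Aumann (1964) induces a belief. The sets $\Omega(h)$ are measurable, and so is the outcome of a fixed plan of $i$ against $\omega_{-i}$.

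A \emph{type structure} consists of measurable spaces $\mathcal T_i$ and probabilities $\beta_{i,h}(\tau_i)$ on $\Omega\times\mathcal T_{-i}$, measurable in $\tau_i\in\mathcal T_i$ for each $h$. The measure $\beta_{i,h}(\tau_i)$ gives probability one to $\Omega(h)$. If it gives positive probability to $\Omega(h')$ for an extension $h'$ of $h$, then $\beta_{i,h'}(\tau_i)$ is its conditional. These are the axioms of a conditional probability system for the events $\Omega(h)$.

We work in the universal structure $(\mathcal T_i^*,\beta_i^*)_{i\in I}$ of Guarino (2024, Theorem 1). The only property we use is \emph{terminality}: every type structure admits measurable maps $\vartheta_i:\mathcal T_i\to\mathcal T_i^*$ such that $\beta^*_{i,h}(\vartheta_i(\tau_i))$ is the image of $\beta_{i,h}(\tau_i)$ under $(\mathrm{id},\vartheta_{-i})$.

\subsection{Rationality and Strong Belief}

\begin{definition}[Rationality]
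Let $r=(w,\eps)$. A pair $(\omega_i,\tau_i)$ is $r$-rational if, at each $h$ allowed by $\omega_i=(\theta_i,s_i)$:
\begin{itemize}
\item[(R1)] $\tau_i$ is certain that $i$ takes the action $s_i(h)$ at $h$;
\item[(R2)] for every Borel set $G$ of histories of a common stage $t$ that weakly extend $h$, and that $s_i$ reaches with positive probability against the belief at $h$, no strategy agreeing with $s_i$ before stage $t$ raises the expectation of $w_i$, conditional on reaching $G$, by more than $\eps$.
\end{itemize}
\end{definition}

For $\eps=0$, condition (R2) is ordinary optimality at $h$. For a simple system, it follows from $r$-optimality at all allowed histories. Let $R(r)$ be the product set of $r$-rational pairs, and let $R(\eps):=R(u,\eps)$.

These sets involve uncountably many histories and need not be measurable. We say that $\tau_i$ \emph{believes} a set $E_{-i}$ of opponents' plan--type pairs at $h$ if $\Omega_i\times E_{-i}$ has outer measure one under $\beta^*_{i,h}(\tau_i)$. (Section 5.2 shows that this convention is inessential.) The type \emph{strongly believes} $E_{-i}$ if it believes it at every $h\in H(E_{-i})$. Here and below, $H$ and $\out$ are applied to the plans in a set. Let $\SB_i(E_{-i})$ be the set of pairs whose type strongly believes $E_{-i}$.

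\begin{definition}[Graded Common Strong Belief]
Given product sets $R^1\supseteq R^2\supseteq\cdots$, let $E_i^0:=\Omega_i\times\mathcal T_i^*$ and
\[
E_i^{n+1}:=E_i^n\cap R_i^{n+1}\cap\SB_i(E^n_{-i}),\qquad E^\infty:=\bigcap_nE^n .
\]
If $R^n=R$ for all $n$, we call $E^\infty$ ``$R$ and common strong belief in $R$''. RCSBR is the case $R=R(0)$.
\end{definition}

\section{Forward Induction}

\begin{theorem}
There is a regular two-player, two-stage game of complete information in which RCSBR is empty.
\end{theorem}

In a continuous game, metrize $O$ by a weighted sum $\dist$ of bounded coordinate metrics. Let $m_u(\delta)$ be the largest change in a payoff between outcomes at distance at most $\delta$.

\begin{theorem}
Let $\Gamma$ be continuous.
\begin{enumerate}
\item[1)] \emph{Existence:} $O^*$ is compact and contains an outcome for every $\theta\in\Theta$.
\item[2)] \emph{Continuity:} $O^*$ is the zero set of $\rho(\cdot;u)$, and
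\[
|\rho(o;u)-\rho(o';u')|\le2\|u-u'\|+2m_u(\dist(o,o')).
\]
Hence $O^*$ is upper hemicontinuous in $u$, and $O_\eps\to O^*$ in Hausdorff distance as $\eps\to0$.
\item[3)] \emph{Consistency:} if $\Gamma$ is finite, $O^*$ is its set of strongly rationalizable outcomes.
\end{enumerate}
\end{theorem}

\begin{theorem}
Let $\Gamma$ be regular.
\begin{enumerate}
\item[1)] \emph{Approximate Rationality:} for all $0<\delta<\eps$ there is a product set $R$, with $R(\delta)\subseteq R\subseteq R(\eps)$, such that $R$ and common strong belief in $R$ is nonempty and satisfies
\[
O_\delta\subseteq\out(E^\infty)\subseteq O_\eps .
\]
\item[2)] \emph{Exact Rationality:} in $\Gamma^c$ there are decreasing product sets $R^n$, with $R(2^{-n-1})\subseteq R^n\subseteq R(2^{-n+1})$, such that $\emptyset\ne E^\infty\subseteq R(0)$ and
\[
\out(E^\infty)=\{\text{outcomes of $\Gamma^c$ whose content lies in }O^*\}.
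\]
\end{enumerate}
\end{theorem}

Section 4.1 gives the example. Section 4.2 derives Theorem 2 from a comparison between procedures. Section 4.3 combines that comparison with an exact analysis of step payoffs to obtain Theorem 3.

\subsection{The Impossibility}

\begin{proof}[Proof of Theorem 1]
Let $\psi(x):=\max\{-2,\min\{x,10-4x\}\}$ and $\psi(\infty):=-2$. This function is continuous on the projective line, and $\psi(x)=x$ for $|x|\le2$. For $a=(a_1,a_2)\ne0$ put
\[
\varphi_1(a):=\psi(a_2/a_1),\qquad\varphi_2(a):=\psi(-a_1/a_2),
\]
and put $\varphi_i(0):=0$. If $\psi(x)>-1/3$, then $-1/3<x<3$, so $-1/x\notin[-1/3,3]$. Hence
\begin{equation}\label{conflict}
\min\{\varphi_1(a),\varphi_2(a)\}\le-1/3\qquad(a\ne0).
\end{equation}

Player $i$ chooses $a_i\in[-1,1]$ at stage 1 and $(b_i,y_i)\in[-2,2]^2$ at stage 2. Think of $b_i$ as a bonus for the opponent $j$, and of $y_i$ as a guess of one's own bonus. With $|a|:=\max\{|a_1|,|a_2|\}$, the payoff is
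\[
u_i:=b_j-11|y_i-b_j|-10(1-|a_i|)\Big(\min\{y_1,y_2\}+\frac13\Big)^+-|a|\,|b_i-\varphi_j(a)|-\frac{|a_i|}{10}.
\]
It is continuous, since $\varphi_j$ is bounded and is continuous off the origin. We may assume that every $E^n$ is nonempty, as otherwise we are done. Members of $E_i^{n+1}$ then believe $E_j^n$ at the initial history.

\emph{Step 1: every $a_i$ occurs in $E_i^1$.} Let $i$ initially expect $a_j=0$. Let her always expect $y_j=-2$, with $b_j=2$ if she has played $a_i$ and $b_j=-2$ otherwise. Then $a_i$, followed by $(b_i,y_i)=(\varphi_j(a),2)$, is rational. These point beliefs define a type, which is represented in $\mathcal T_i^*$ by terminality.

\emph{Step 2: play after $a\ne0$.} A rational player chooses $b_i=\varphi_j(a)$. By Step 1, a member of $E_i^2$ is therefore certain that $b_j=\varphi_i(a)$. Since $11>10$, she chooses $y_i=\varphi_i(a)$. By \eqref{conflict}, the best payoff of $i$ against $E^2_j$ after $a\ne0$ is
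\begin{equation}\label{reduced}
\varphi_i(a)-|a_i|/10,
\end{equation}
and it is attained by $(b_i,y_i)=(\varphi_j(a),\varphi_i(a))$.

\emph{Step 3: $|a_i|\le2^{-n}$ in $E_i^{n+2}$.} Suppose that $|a_j|\le M:=2^{-n}$ in $E_j^{n+2}$, and take a member of $E_i^{n+3}$. Let $e$ be her initial expectation of $a_2$ if $i=1$, and of $-a_1$ if $i=2$. For $|a_i|\ge M/2$, the expectation of \eqref{reduced} is $e/a_i-|a_i|/10$. If $|a_i|>M/2$, this is less than $2|e|/M-M/20$, which one of the actions $\pm M/2$ attains. So $|a_i|\le M/2$.

\emph{Step 4: $a_i\ne0$ in $E_i^4$.} Take a member of $E_i^3$ with $a_i=0$, and let $q$ be her initial probability of $a_j=0$. Against $a_j\ne0$ she earns $-2$. The action $1$ would earn at least $-11/10$, so $q>0$. Let $V$ be her expected payoff conditional on $a_j=0$. As $\eta\downarrow0$, the payoff from the action $\eta$ tends to $-2(1-q)$. Therefore $V\ge0$. Since $u_i\le y_i$, she chooses $y_i\ge0$ after $(0,0)$.

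The same holds for $j$. A member of $E_i^4$ with $a_i=0$ is thus certain that both guesses after $(0,0)$ are nonnegative. Then $V\le2-10/3<0$, a contradiction.

Steps 3 and 4 give $E^\infty=\emptyset$.
\end{proof}

The same four steps show that no strategy survives all rounds of the procedure generated by $(u,0)$.

\subsection{The Solution Concept}

The next proposition needs no topology. It is proved in Appendix B.

\begin{proposition}[Comparison]
Let $(X^n)$ be generated by standards $r_1\sqsupseteq r_2\sqsupseteq\cdots$ with positive tolerances. Then each $X_i^n$ contains a plan of every payoff type. If a chain $(Y^n)$ satisfies $Y^n\supseteq\BR_{r_n}(Y^0,\dots,Y^{n-1})$ for $1\le n\le N$, then $\out(X^N)\subseteq\out(Y^N)$.
\end{proposition}

\begin{proof}[Proof of Theorem 2]
Let $\rho_n(o;u):=\inf\{\eps>0:o\in O^n_\eps\}$. By Proposition 1, $O^n_\eps(u)\subseteq O^n_{\eps'}(u')$ whenever $(u,\eps)\sqsubseteq(u',\eps')$. So $\rho_n\uparrow\rho$, the zero set of $\rho$ is $O^*$, and for all bounded $u,u'$,
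\begin{equation}\label{lip}
|\rho_n(o;u)-\rho_n(o;u')|\le2\|u-u'\|.
\end{equation}
Given $o$ and $o'$, let $\chi:O\to O$ transpose, in each coordinate, the entries of $o$ and $o'$. This map only renames actions and payoff types, so $\rho_n(o';u)=\rho_n(o;u\circ\chi)$. It moves each outcome by at most $\dist(o,o')$. Hence \eqref{lip} gives
\[
|\rho_n(o;u)-\rho_n(o';u)|\le2m_u(\dist(o,o')).
\]
The inequality in (2) follows, for every $\rho_n$ and for $\rho$.

Fix $\theta$. Each $O^n_\eps$ contains an outcome with payoff types $\theta$. So the continuous function $\rho_n$ has a zero in the compact set of such outcomes. These zero sets decrease with $n$, which proves (1). The remaining assertions of (2) follow by compactness.

In a finite game, the simple systems that respect a given chain form a compact set. There are finitely many plans and, up to repeated terms, finitely many chains. So $\BR_{(u,\eps)}=\BR_{(u,0)}$ for small $\eps$, which proves (3).
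\end{proof}

\subsection{Back to the Universal Type Structure}

A game is \emph{coded} if we are given compact zero-dimensional metric spaces $K_i^t$, for $t\ge0$, as follows. There is a Borel map from $\Theta_i$ onto $K_i^0$ with a Borel right inverse. For $t\ge1$, either $A_i^t=K_i^t$ is finite, or $A_i^t$ is identified with $K_i^t\times[0,1]$ by a Borel isomorphism. In the second case we say that $i$ \emph{talks} at $t$, and call the two components of her action its \emph{code} and its \emph{message}. \emph{Step payoffs} are locally constant functions of the codes of an outcome.

\begin{proposition}[Step Standards]
In a coded game, let $r_n=(w^n,\eps_n)$ be standards with step payoffs and $r_1\sqsupseteq r_2\sqsupseteq\cdots$. Let $R^n:=R(r_n)$.
\begin{enumerate}
\item[1)] We have $\out(E^\infty)=\bigcap_n\out(E^n)$. This set also equals $\out(F)$ for a product set $F\subseteq E^\infty$ with $F_i\subseteq\SB_i(F_{-i})$ for all $i$.
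\item[2)] For each $N$ and all sufficiently small $\eta>0$, we have $\out(E^N)=\out(X^N_\eta)$, where $(X^n_\eta)$ is generated by the standards $(w^n,\eps_n+\eta)$.
\end{enumerate}
\end{proposition}

The proof is in Appendix C.

\begin{proof}[Proof of Theorem 3]
(1) By Lemma A.1, choose finite Borel partitions of the $\Theta_i$ and of the action sets of finitely many stages, so fine that $u$ varies by at most $(\eps-\delta)/5$ on each product of cells. Finite sets are split into singletons, and infinite action sets into uncountable cells. Take the cells as codes, giving later infinite action sets a single code. This codes $\Gamma$ and gives step payoffs $w$ with $\|w-u\|\le(\eps-\delta)/5$.

Let $e:=(\delta+\eps)/2$ and $R:=R(w,e)$. For small $\eta\ge0$,
\[
(u,\delta)\sqsubseteq(w,e+\eta)\sqsubseteq(u,\eps).
\]
So $R(\delta)\subseteq R\subseteq R(\eps)$. Propositions 1 and 2(2) give $O^N_\delta\subseteq\out(E^N)\subseteq O^N_\eps$ for every $N$. Now apply Proposition 2(1), and note that $O_\delta\supseteq O^*\ne\emptyset$.

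(2) \emph{Coding.} Let $W$ be an infinite set among the $\Theta_i$ and $A_i^t$. Take refining finite Borel partitions of $W$ with mesh tending to zero, with uncountable cells if $W$ is an action set. Let $K$ be the space of decreasing sequences of cells. Let $q:K\to W$ be the continuous map sending a sequence to its limit, and let $\kappa(x)\in K$ be the sequence of cells containing $x$. Fix a Borel injection $\iota:K\times[0,1]\to[0,1]$. The maps
\[
(x,m)\mapsto(\kappa(x),m),\qquad(k,m)\mapsto(q(k),\iota(k,m))
\]
are Borel injections between $W\times[0,1]$ and $K\times[0,1]$. Both preserve the underlying point of $W$, and so does the Borel isomorphism given by the Schr\"oder--Bernstein construction. This codes $\Gamma^c$, and $u$ becomes a continuous function of the codes.

Choose step payoffs with $\|w^n-u\|\le2^{-n-3}$, and let $r_n:=(w^n,2^{-n})$ and $R^n:=R(r_n)$. Then
\[
r_{n+1}\sqsubseteq r_n,\qquad(u,2^{-n-1})\sqsubseteq r_n\sqsubseteq(u,2^{-n+1}).
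\]
In particular, $E^\infty\subseteq\bigcap_nR^n=R(0)$.

\emph{Return to $\Gamma$.} Through $\kappa$, the $w^n$ also define payoffs in $\Gamma$, within $2^{-n-3}$ of $u$. Fix $N$. For large $k$, the payoffs $w^1,\dots,w^N$ depend only on the cells, in the $k$-th partitions, of the payoff types and of the first $k$ action profiles. The set $\out(X^N_\eta)$ is a union of such products of cells, since renaming within cells changes nothing. The same products occur in $\Gamma$ and in $\Gamma^c$. Indeed, corresponding cells of actions have equal cardinality, and payoff types in one cell are duplicates.

Let $\hat o$ be an outcome of $\Gamma^c$ with content $o$. Pick an outcome $o_k$ of $\Gamma$ in the $k$-th product of cells determined by the codes of $\hat o$. Then $o_k\to o$. By Proposition 2(2), for each $N$ and small $\eta>0$,
\begin{equation}\label{cells}
\hat o\in\out(E^N)\iff o_k\in\out(X_\eta^N)\text{ in $\Gamma$ for all large }k.
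\end{equation}

Suppose that $o\in O^*$. Then $\rho(o_k;u)\to0$, so $o_k\in O^N_\delta$ for $\delta=2^{-N-1}$ and large $k$. Proposition 1 and \eqref{cells} give $\hat o\in\out(E^N)$ for every $N$. By Proposition 2(1), $\hat o\in\out(E^\infty)$.

Conversely, let $\hat o\in\out(E^\infty)$ and $N=m+n$. Let $Y$ be the chain that does nothing for $m$ rounds and then follows the procedure for $(u,2^{-m})$. For small $\eta$ and $l>m$ we have $(w^l,2^{-l}+\eta)\sqsubseteq(u,2^{-m})$. Proposition 1 and \eqref{cells} give $\rho_n(o_k;u)\le2^{-m}$ for large $k$. By continuity, $\rho_n(o;u)\le2^{-m}$. As $m$ and $n$ are arbitrary, $o\in O^*$.
\end{proof}

\section{Discussion of the Results}

\subsection{On Cheap Talk}

The labels in Theorem 3(2) cannot be dropped. In the game of Theorem 1, no type structure has a nonempty product set $F$ of exactly rational pairs such that $\out(F)\subseteq O^*$ and members of $F_i$ initially believe $F_{-i}$. Proposition 2(1) provides such a set in $\Gamma^c$.

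To see the claim, run Steps 1--3 with tolerance $\eps$, and put $\gamma:=\eps/|a|$. Step 2 becomes $|b_i-\varphi_j(a)|\le\gamma$ and $|y_i-\varphi_i(a)|\le23\gamma$. The comparison in Step 3 thus has error $O(\eps/M)$. If $\eps/M^2$ is small, it yields $|a_i|\le2M/3$. Hence $a=(0,0)$ throughout $O^*$. A member of $F_i$ therefore expects $a_j=0$, and can secure $-1/10$ by playing $a_i=1$. So her guess after $(0,0)$ is at least $-1/10$. The same holds for her opponent, so she expects at most $2-10(1/3-1/10)=-1/3$, a contradiction.

With cheap talk, the expected action can arrive with an unexpected message. The player may then revise her beliefs, and the contradiction disappears.

\subsection{On Belief in Non-Measurable Sets}

We use two properties of belief. First, measurable supersets of a believed set have probability one. Second, a set is believed if the belief is the law of a random element, defined on a standard Borel space, that lies in the set almost surely. All our results hold for any notion of belief with these two properties.

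\subsection{On the Scope of the Characterization}

The sets $R$ and $R^n$ in Theorem 3 express approximate rationality for rounded payoffs. In part (2), the outcomes do not depend on the rounding chosen in the proof. Proposition 2 allows $\eps_n=0$, so ungraded RCSBR is nonempty whenever the true payoffs are step payoffs.

We do not know whether ungraded RCSBR is always nonempty in $\Gamma^c$, or whether one can take $R^n=R(2^{-n})$. Our characterization concerns outcomes, not strategies. It does not cover unobserved actions or chance moves with commonly known probabilities.

\section{Applications}

\subsection{Bargaining and Signaling}

Discounted alternating-offers bargaining over an interval is a regular game, with or without a deadline and with any compact sets of private valuations. (Moves after an agreement are payoff-irrelevant.) So is a signaling game with compact types, compact intervals of signals and responses, and continuous payoffs. Theorems 2 and 3 give these games a nonempty forward-induction prediction and an epistemic foundation for it.

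\subsection{Backward Induction}

Battigalli (1997) shows that forward induction yields the backward-induction outcome in generic finite games of perfect information. Ties are typical with a continuum of actions, but one inclusion holds without any genericity.

\begin{proposition}
In a continuous game of complete information with at most one active player per stage, the outcome of every pure subgame perfect equilibrium $s^*$ belongs to $O^*$.
\end{proposition}

\begin{proof}
Fix $T$ and $\delta>0$. Let $w_i$ be the payoff when the first $T$ stages are followed by $s^*$, plus $\delta$ for each of these stages at which $i$ obeys $s^*$. Let $Y^n$ consist of the plans that obey $s^*$ at all histories they allow in the last $\min\{n,T\}$ of these stages.

Take a system respecting $(Y^0,\dots,Y^{n-1})$. At any of those last stages, the mover expects her opponents to obey $s^*$ through stage $T$. By subgame perfection, disobeying costs her at least $\delta$. So Proposition 1 applies to $Y$ and the standard $(w,\delta/2)$. For $n\ge T$, an outcome that survives $n$ rounds for this standard thus agrees with the outcome $o^*$ of $s^*$ through stage $T$. By \eqref{lip}, its value of $\rho_n(\cdot;u)$ is at most $\delta/2+2\|w-u\|$. Let $T\to\infty$ and $T\delta\to0$. The $\rho_n$ are equicontinuous and increasing in $n$, so $\rho(o^*;u)=0$.
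\end{proof}

\appendix
\section*{Appendices}

\section{Measure-Theoretic Results}

We use the following standard facts (Kechris 1995; Kallenberg 2021). Uncountable standard Borel spaces are isomorphic. A closed relation between compact metric spaces has a Borel selection on its domain, which can be chosen to minimize a given continuous function. On standard Borel spaces, conditional distributions can be chosen jointly Borel in the measure and the conditioning point, and a draw from a kernel can be written as a Borel function of its argument and a uniform variable. A weakly convergent sequence of laws on a compact metric space can be realized by almost surely convergent random variables (Skorokhod).

\begin{lemma}
A nonempty compact metric space without isolated points has refining finite Borel partitions into uncountable cells, with mesh tending to zero.
\end{lemma}

\begin{proof}
Call a set \emph{condensed} if each of its points is a condensation point of it. The whole space is condensed. Split a condensed Borel set into finitely many small Borel pieces. Only countably many points fail to be condensation points of their own piece. Move each of them to a piece of which it is a condensation point. Diameters do not increase, and the nonempty pieces are now condensed. Repeat.
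\end{proof}

\section{Proof of Proposition 1}

All tolerances in this appendix are positive.

\begin{lemma}[Completion]
Fix a finite chain, a standard $r=(w,\eps)$, a payoff type of $i$, and a finitely supported belief $\mu$ that respects the chain at $h$. Given finitely many continuation strategies from $h$, there is one that is at least as good as each of them against $\mu$, and is $r$-optimal from $h$ on against a simple system that starts with $\mu$ and respects the chain.
\end{lemma}

\begin{proof}
Let $m$ be the least positive mass of $\mu$. Choose a continuation that is at least as good as the given ones and within $m\eps$ of the supremum. It is $r$-optimal at every history reached with positive probability, since that probability is at least $m$. At each first allowed history of probability zero, take a point belief in the last term of the chain whose opponents allow that history, and repeat. These changes do not affect the payoffs already computed.
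\end{proof}

Applied at the initial history, the lemma gives the first assertion of Proposition 1.

For a set $G$ of histories, write $X\preceq_GY$ if each $\omega_i\in X_i$ has a counterpart in $Y_i$ with the same payoff type and the same actions at the histories in $G$ that $\omega_i$ allows. By induction along histories,
\begin{equation}\label{paths}
X\preceq_{H(Y)}Y\quad\Longrightarrow\quad H(X)\subseteq H(Y)\ \text{ and }\ \out(X)\subseteq\out(Y).
\end{equation}

\begin{lemma}
Take two finite chains with last terms $P$ and $Q$. Let $P^+$ be $\BR_r$ of the first and $Q^+$ be $\BR_{r'}$ of the second, where $r\sqsubseteq r'$. Put $G:=H(P)$. If $P^+\subseteq P$, $P\preceq_GQ$ and $Q^+\preceq_GP$, then $P^+\preceq_GQ^+$.
\end{lemma}

\begin{proof}
All payoffs below are those of $r'$. Let $\omega_i\in P_i^+$ have the system $\mu$, and let $G_i$ be the set of histories in $G$ that it allows. For $h\in G_i$, the belief $\mu_h$ is carried by $P_{-i}$. Replacing each opponent's plan by a fixed counterpart in $Q$ gives a belief $\mu'_h$ on $Q_{-i}$. These beliefs obey Bayes' rule on $G_i$. The play of $\omega_i$ stays in $G_i$ and is the same under $\mu_h$ and $\mu_h'$.

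We claim that, for $h\in G_i$, the supremum of $i$'s payoffs against $\mu'_h$ is at most the supremum against $\mu_h$. The claim implies that $\omega_i$ is $r'$-optimal at $h$ against $\mu_h'$. Assume it for the strict predecessors of $h$, and let $\sigma_0$ be any strategy allowing $h$.

Define $\sigma$ as follows. At the strict predecessors of $h$, use the actions of $\omega_i$ and the beliefs $\mu'$. Apply Lemma B.1 at each first allowed history $f$ that is not a strict predecessor of $h$. If $f\in G$, start from $\mu'_f$ and do at least as well as $\omega_i$; at $f=h$, also do at least as well as $\sigma_0$. If $f\notin G$, it has probability zero, and we start from any belief that respects the second chain. Payoffs at the predecessors of $h$ have not fallen. So $\sigma$ is $r'$-optimal at every history it allows, and $(\theta_i,\sigma)\in Q_i^+$.

Hence $\sigma$ agrees on $G$ with a plan in $P_i$. Its play against $\mu_h$ therefore stays in $G$, and coincides with its play against $\mu'_h$. So the payoff of $\sigma_0$ against $\mu'_h$ is at most that of $\sigma$ against $\mu_h$. This proves the claim.

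Finally, keep $\omega_i$ and $\mu'$ on $G_i$, and apply Lemma B.1 at the first allowed histories outside $G$. The result is a counterpart of $\omega_i$ in $Q_i^+$.
\end{proof}

\begin{proof}[Proof of Proposition 1]
For $0\le p\le N$, let $Y_p^n:=Y^n$ if $n\le p$, and $Y^n_p:=\BR_{r_n}(Y_p^0,\dots,Y_p^{n-1})$ if $n>p$. Each $Y_p$ is a chain, $Y_0^N=X^N$, and $Y_N^N=Y^N$. Fix $p\ge1$ and interleave two adjacent chains:
\[
W_{2k}:=Y_{p-1}^{p-1+k},\qquad W_{2k+1}:=Y_p^{p+k}.
\]
Then $W_{l+2}$ is the set of best replies to a chain ending in $W_l$, for a standard that weakly decreases with $l$. We claim that
\[
W_{l+2}\preceq_GW_{l+1}\preceq_GW_l\qquad\text{for }G=H(W_{l+1}).
\]
For $l=0$ this holds because $W_2\subseteq W_1\subseteq W_0$. If it holds for $l$, Lemma B.2 gives $W_{l+3}\preceq_GW_{l+2}$, and \eqref{paths} gives $H(W_{l+2})\subseteq G$. So it holds for $l+1$.

By \eqref{paths}, the sets $\out(W_l)$ decrease. In particular $\out(Y^N_{p-1})\subseteq\out(Y^N_p)$. Combine these inclusions for $p=1,\dots,N$.
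\end{proof}

\section{Proof of Proposition 2}

Since the standards decrease, $w^n$ converges uniformly to a continuous function $w^\infty$ of the codes, and $\eps_n\downarrow\eps_\infty$. The standard $r_\infty:=(w^\infty,\eps_\infty)$ satisfies $r_\infty\sqsubseteq r_n$ for all $n$. Let $M$ bound all these payoffs. We write $[h]$ for the sequence of codes of $h$.

\subsection{Schedules and Positions}

A stage is a \emph{break} for $i$ if some opponent talks at it. At other stages the opponents have finitely many actions. A \emph{schedule} $x$ of $i$ at stage $t$ describes her behavior up to and including the next break. It consists of a type code in $K_i^0$ and, for each $t'\ge t$ such that none of $t,\dots,t'-1$ is a break, a map from the opponents' actions at those stages to $K_i^{t'}$. Schedules at stage $t$ form a compact metric space. Let $a(x)\in K_i^t$ be the current code.

Let $c\in K^t_{-i}$. If $t$ is not a break, the only \emph{successor} of $x$ after $c$ is the remainder of $x$ following $c$. If $t$ is a break, every schedule at stage $t+1$ with the same type code is a successor. A \emph{position} is a pair $(g,x)$ of a code history and a schedule of the same stage. Its successors are the positions $((g,(a(x),c)),x')$ with $x'$ a successor of $x$ after $c$. A plan has a position at each history that it allows.

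A \emph{family} $B_i$ is a set of positions, closed at each stage, with two properties. Each member has a successor in $B_i$ after every $c$. Each member beyond stage 1 is a successor of a member. We write $B_i(g)$ for the section at $g$. By compactness, a decreasing intersection of families is a family.

A \emph{grid} for finitely many step payoffs consists of a horizon $T$ and finite clopen partitions of the $K_i^t$, for $t\le T$, such that the payoffs depend only on the cells. Finite sets are split into singletons. Two positions of one stage are \emph{equivalent} if their type codes, and all their entries for stages up to $T$, lie in the same cells. There are finitely many classes at each stage. A union of classes is \emph{saturated}.

The saturation of the set of positions of a set of plans is a family. Indeed, the positions of a plan have the required successors and predecessors, and a change of entries within a class can be copied to these. To \emph{round} a schedule, replace each entry by a fixed representative of its cell, and each entry for a stage $t>T$ by a fixed point of $K_i^t$.

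\subsection{Forecasts}

Fix a player $i$, a standard $r=(w,\eps)$ with $w$ continuous in the codes, families $B_{-i}$ for the opponents, and a family $C$ for $i$.

A \emph{forecast} is a tuple $d=(g,x,\mu,p,v)$, marked either \emph{on} or \emph{off}. Here $(g,x)$ is a position of $i$, $\mu$ is a probability on the opponents' schedules at that stage, and $p,v\in[-M,M]$. The number $p$ stands for the payoff of the intended behavior, and $v$ for a bound on the payoff of any behavior. The mark records whether $i$ is still following her plan. Forecasts at a given stage form a compact metric space.

Let $a\in K_i^t$ and $c\in K^t_{-i}$, and let $\nu$ be a probability on the opponents' schedules. A forecast $d'$ \emph{follows} $(d,a,c,\nu)$ if $g'=(g,(a,c))$, the type codes of $x$ and $x'$ agree, and some coupling of $\nu$ and $\mu'$ makes each opponent $j$'s new schedule a successor of the old one after $(a,c)_{-j}$. This relation is closed. For a set $D$ of forecasts with closure $\overline D$, put
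\[
f_D(d,a,c,\nu):=\inf\{v':d'\in\overline D\text{ follows }(d,a,c,\nu)\},\qquad\inf\emptyset:=\infty.
\]
This function is lower semicontinuous.

\begin{definition}
A set $D$ is self-generating for $(r,B_{-i},C)$ if every $d\in D$ satisfies (F1) and (F2), and admits a probability $\pi$ on triples $(c,\nu,d')$, with $d'\in\overline D$, that satisfies (G1)--(G3).
\begin{itemize}
\item[(F1)] $\mu(B_{-i}(g))=1$. If $d$ is on, then $x\in C(g)$ and $v-p\le\eps$.
\item[(F2)] $p\le\int\max w_i\,d\mu$ and $v\ge\int\min w_i\,d\mu$. The extrema are over the infinite extensions of $g$, with type codes read from the schedules.
\item[(G1)] $\int\nu\,d\pi=\mu$. Almost surely, $\nu$ is carried by schedules with current codes $c$, the forecast $d'$ follows $(d,a(x),c,\nu)$ and has the mark of $d$, and $x'$ is a successor of $x$ after $c$.
\item[(G2)] $p=\int p'\,d\pi$ and $v\ge\int v'\,d\pi$.
\item[(G3)] $v\ge\int f_D(d,a,c,\nu)\,d\pi$ for every $a\in K_i^t$.
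\end{itemize}
\end{definition}

Unions of self-generating sets are self-generating.

\begin{lemma}[Limits]
Let $D_n$ be self-generating for $((w^n,\eps_n),B^n_{-i},C^n)$. Suppose that $w^n\to w$ uniformly, $\eps_n\to\eps$, and the families decrease to $B_{-i}$ and $C$. Then the set $D$ of limits of sequences $d_k\in D_{n_k}$, with $n_k\to\infty$, is closed and self-generating for $((w,\eps),B_{-i},C)$.
\end{lemma}

\begin{proof}
Along a subsequence, let $d_n\to d$ and let the associated measures $\pi_n$ converge to $\pi$. Realize the triples as almost surely convergent random variables. The limit has $d'\in D$. Conditions (F1), (F2), (G1) and (G2) pass to the limit, because they involve closed relations and integrals of uniformly convergent continuous functions. For each $a$, almost surely,
\[
\liminf_nf_{D_n}(d_n,a,c_n,\nu_n)\ge f_D(d,a,c,\nu),
\]
since any limit point of minimizers lies in $D$ and follows $(d,a,c,\nu)$. Fatou's lemma gives (G3).
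\end{proof}

With a constant sequence, this shows that the closure of a self-generating set is self-generating. It also shows that, for closed $D$, the admissible pairs $(d,\pi)$ form a closed set. So we can choose $\pi_d$ as a Borel function of $d$.

\begin{lemma}[From Beliefs to Forecasts]
Let $r$ have step payoffs $w$, and let $B_{-i}$ and $C$ be saturated for a grid for $w$. Let $\omega_i=(\theta_i,s_i)$ allow $h$ and have all its positions in $C$. Let $P$ be a belief at $h$, either finitely supported or held by a type, that believes the set of opponents' plans with all positions in $B_{-i}$. If $\omega_i$ satisfies (R2) against $P$, then some self-generating set contains an on-forecast for every position equivalent to that of $\omega_i$ at $h$.
\end{lemma}

\begin{proof}
Consider pairs $(\sigma,G)$ of the following kind. The strategy $\sigma$ allows $h$. The set $G$ consists of histories of one stage $t$ that weakly extend $h$ and are allowed by $\sigma$. It is reached with positive probability by $\sigma$ against $P$, and the positions of $(\theta_i,\sigma)$ on $G$ lie in one class. In the case of a type, $\sigma$ and $G$ are Borel.

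Condition on reaching $G$. Let $\mu$ be the law of the opponents' rounded schedules at stage $t$, let $p$ be the payoff of $\sigma$, and let $v$ be the supremum of the payoffs of strategies that agree with $\sigma$ before stage $t$. For each $(g,x)$ in the class, put $(g,x,\mu,p,v)$ into $D$ with the mark off. If $\sigma=s_i$, put it in with the mark on as well. Saturation and (R2) give (F1). Condition (F2) holds because $w$ depends only on cells.

Extend the histories in $G$ by one stage, with $i$ following $\sigma$. Partition the extensions by the class of $i$'s new position, and discard the null pieces. On each piece $G'$, the opponents' rounded codes at stage $t$ have a constant value $c$. Let $\nu$ be the law of their rounded stage-$t$ schedules given $G'$. Among the forecasts given by $(\sigma,G')$, choose $d'$ with the mark of $d$ and with a position that succeeds $(g,x)$ after $c$. Let $\pi$ weight these finitely many triples by the conditional probabilities of the pieces.

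The joint law of the rounded schedules at stages $t$ and $t+1$ is the coupling required in (G1). To check this, suppose that $t$ is not a break for $j$. If $t\le T$, the actions of $j$'s opponents are not changed by rounding. If $t>T$, her rounded schedule does not depend on them. At a break, only her type code must be preserved.

The equality in (G2) is the law of total expectation. The inequality follows by pasting nearly optimal strategies on the disjoint pieces. For (G3), let $\sigma_a$ agree with $\sigma$ before stage $t$ and take fixed actions from then on, the first with code $a$. Replace $i$'s last action in each $G'$ accordingly, to obtain $G_a'$. The same opponents' plans reach $G'_a$ under $\sigma_a$ as reach $G'$ under $\sigma$. So $(\sigma_a,G_a')$ gives an off-forecast that follows $(d,a,c,\nu)$. Pasting again gives (G3).

The pair $(s_i,\{h\})$ supplies the required on-forecasts.
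\end{proof}

\subsection{From Forecasts to Types}

Let $(B^n)_{n\le N}$, with $N\le\infty$, be decreasing profiles of families, where $B^0$ contains all positions. Put $\ell_i^0:=0$ and, for $n\ge1$,
\[
\ell_i^n(g):=\sup\{m<n:B_j^m(g)\ne\emptyset\text{ for all }j\ne i\}.
\]
If $N=\infty$, we require $B^\infty=\bigcap_{n<\infty}B^n$. We call $(B^n)$ a \emph{tower} if the following holds for each $i$, each $1\le n\le N$, and each value $m$ of $\ell_i^n$. There is a closed set $D_i^{n,m}$, self-generating for $(r_n,B^m_{-i},B^n_i)$, that contains an on-forecast for every $(g,x)\in B_i^n$ with $\ell_i^n(g)=m$.

A player must respond well to the messages she expects, and yet be able to punish deviations by her opponents. We reconcile the two by letting her expect messages that carry a secret password. Fix a Borel injection $(\lambda,x)\mapsto\langle\lambda,x\rangle$ from pairs of a \emph{password} $\lambda\in[0,1]$ and a schedule into the messages in $(0,1]$.

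An \emph{$n$-program} of $i$ is a Borel plan with all positions in $B_i^n$, together with a password $\lambda$ that it \emph{obeys}. This means the following. Whenever the first talking opponent at a break sends $\langle\lambda,x'\rangle$, and $x'$ gives a successor in $B_i^n$ of the current position, the plan's next schedule is $x'$.

We can specify a program by its payoff type, its initial position, its messages, and its choice of successor at each break. By \emph{default} it sends the message $0$ and, unless it must obey, uses a fixed Borel selection of successors. Using passwords that do not occur in the given history or play, we obtain:
\begin{itemize}
\item[(P1)] If $([h],x)\in B_i^n$, some $n$-program allows $h$ and has that position there. Selecting predecessors makes it jointly Borel in $h$, $x$ and the password.
\item[(P2)] If an infinite sequence of successive positions in $B_i^n$ matches the codes of an outcome, including $i$'s type code, then some $n$-program has $i$'s payoff type in that outcome and allows all its histories.
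\end{itemize}

\begin{lemma}
Let $(B^n)_{n\le N}$ be a tower, and suppose that the positions of $E^m$ lie in $B^m$ for all $m<N$. Then every $n$-program, for $n\le N$, is the plan of a member of $E^n$.
\end{lemma}

\begin{proof}
\emph{Step 1: a simulation.} Fix $D=D_i^{n,m}$ and an on-forecast in $D$. Draw the opponents' schedules $x_{-i}$ from its belief. At each stage, with current forecast $d$, proceed as follows.
\begin{itemize}
\item[(a)] Draw $(c,\nu,d')$ from its conditional law given $x_{-i}$, under the joint law in which the triple has law $\pi_d$ and $x_{-i}$ is then drawn from $\nu$. The schedule in $d'$ is the \emph{recommendation}.
\item[(b)] Read $i$'s code $a$. The new forecast is $d'$ if $a=a(x)$. Otherwise it is a minimizer in $f_D(d,a,c,\nu)$.
\item[(c)] Draw the opponents' new schedules, given the old ones, from a coupling that witnesses that the new forecast follows $(d,a,c,\nu)$.
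\end{itemize}
By Appendix A, all this is a Borel function of the initial forecast, of $i$'s codes, and of a sequence $\xi$ of independent uniform variables. We arrange that the initial draw always lies in $B^m_{-i}$. The simulation stops if a step is undefined, or if the opponents' new positions are not successors in $B^m_{-i}$ of the old ones.

\emph{Step 2: the opponents' programs.} Let $h$ have the code history of the initial forecast, and take passwords $\lambda$ and $\lambda_j$. The \emph{script} of $j\ne i$ is the following $m$-program with password $\lambda_j$. It has the type code of $x_j$ and reaches the position $([h],x_j)$ at $h$, as in (P1). From $h$ on, it takes its schedules from the simulation and, when talking, sends $\langle\lambda,x'\rangle$, where $x'$ is the recommendation. It always obeys $\lambda_j$. It switches permanently to default behavior once it has had to obey, or the history has left $h$, or the codes of the players other than $i$ have left the simulation, or the simulation has stopped. Scripts are jointly Borel in all their parameters.

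\emph{Step 3: optimality.} Let an $n$-program of $i$ with password $\lambda$ allow $h$. Let $m=\ell^n_i([h])$, and start from a Borel-selected on-forecast for its position at $h$. Let it face the scripts with a common $\xi$ and independent uniform passwords $\lambda_j$. We show that it satisfies (R2) for $r_n$.

Take any Borel strategy of $i$ that allows $h$, and first let the scripts ignore their passwords. The resulting play depends only on $\xi$ and contains countably many messages. Almost surely none of them carries a $\lambda_j$, so this is the actual play.

Let $\mathcal F_t$ be generated by the triples drawn before stage $t$. The history, the forecast $d_t$, and $i$'s action at stage $t$ are $\mathcal F_t$-measurable. By induction, the opponents' schedules have conditional law $\mu_t$. Indeed, given this, the next triple has conditional law $\pi_{d_t}$, the old schedules have law $\nu$ given the triple, and (c) gives the new schedules the law $\mu_{t+1}$. By (G1) and (G3), the simulation almost surely never stops. By (G2) and (G3), $v_t$ is a supermartingale. As the stage tends to infinity, the extrema in (F2) converge uniformly to the realized payoff. Hence
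\[
\mathbb E[w_i^n\mid\mathcal F_t]\le v_t .
\]
The given program obeys the recommendations. So under it, $d_t$ is on and has the program's position. Then $p_t$ is a martingale, and (F1) and (F2) give
\[
\mathbb E[w_i^n\mid\mathcal F_t]\ge p_t\ge v_t-\eps_n .
\]
A strategy that agrees with the program before stage $t$ has the same $d_t$. This proves (R2) at $h$, and also for the conditional belief at every later history of positive probability.

\emph{Step 4: a type structure.} Let $\mathcal T_j$ be the disjoint union of the parameter spaces of all scripts of $j$ and of the programs in (P1). Add one point for the program in the statement. This is a standard Borel space. Each $\tau\in\mathcal T_j$ determines a level $n(\tau)$ and an $n(\tau)$-program $\omega_j(\tau)$, and these plans form a Borel family.

Define $\beta_{i,h}(\tau)$ by recursion on the length of $h$. If the belief at the preceding history gives $\Omega(h)$ positive probability, condition on it. Otherwise, or if $h$ is the initial history, put $n:=n(\tau)$ and distinguish two cases. If $n\ge1$ and $\omega_i(\tau)$ allows $h$, take the law of the scripts in Step 3 together with their parameters, with own plan $\omega_i(\tau)$. If not, take a fixed point belief in $\Omega(h)$ whose opponents are $\ell_i^n([h])$-programs from (P1), with their parameters. For each $h$, this is measurable in $\tau$. So we have a type structure. Let $\vartheta$ be given by terminality.

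By Step 3, $(\omega_i(\tau),\vartheta_i(\tau))$ is $r_{n(\tau)}$-rational if $n(\tau)\ge1$. We show by induction on finite $k$ that it lies in $E_i^k$ whenever $n(\tau)\ge k$. Let $n(\tau)\ge k+1$ and $h\in H(E^k_{-i})$. The positions of $E^k$ lie in $B^k$, so $\ell_i^{n(\tau)}\ge k$ at $[h]$ and at all its predecessors. The belief at $h$ is thus carried by parameters of level at least $k$ and their programs. By the inductive hypothesis, $\vartheta_i(\tau)$ believes $E^k_{-i}$ at $h$. Since $r_{n(\tau)}\sqsubseteq r_{k+1}$, the pair lies in $E_i^{k+1}$.
\end{proof}

\begin{lemma}
Suppose that $N$ and all $K_i^t$ are finite. Let $(B^n)_{n\le N}$ be a tower that is saturated for a grid for $w^1,\dots,w^N$. Let $\eta>0$, and suppose that the positions of $X_\eta^m$ lie in $B^m$ for all $m<N$. Then the plan of every $n$-program, for $n\le N$, lies in $X^n_\eta$.
\end{lemma}

\begin{proof}
We make the belief in Step 3 above finitely supported. Let $T$ be the horizon of the grid. First, round the recommendations in the messages. By saturation the program still obeys them, and its codes through stage $T$ do not change.

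Next, classify $\xi$ by the opponents' type codes, and by their codes and rounded recommendations through stage $T$ as functions of $i$'s codes. There are finitely many classes. Move the mass of each non-null class to one member for which the simulation cannot stop by stage $T$. When the scripts ignore their passwords, this preserves the joint law of the type codes and of the play through stage $T$, for every strategy of $i$.

Finally, draw each $\lambda_j$ independently and uniformly from $L$ values. Choose these different from $\lambda$, from the passwords in $h$, and from those that the program sends against the finitely many scripts. At any history that the program reaches with positive probability, the $\lambda_j$ remain uniform and independent of $\xi$. A deviation from there sends one of them by stage $T$ with probability at most $T|I|/L$. So it gains at most $\eps_n+2MT|I|/L$, which is below $\eps_n+\eta$ for large $L$.

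Use such a belief at the initial history and at each allowed history where Bayes' rule does not apply. By the induction in Step 4, the resulting simple system respects $(X^0_\eta,\dots,X_\eta^{n-1})$.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Proposition 2]
Choose successively finer grids, the $n$-th being a grid for $w^1,\dots,w^n$. Let $B_i^n$ be the saturation, for the $n$-th grid, of the set of positions of $E_i^n$. These families decrease.

Suppose that $(B^m)_{m\le n}$ is a tower. By Lemma C.3 and (P1), for $m\le n$,
\[
h\in H(E_j^m)\iff B_j^m([h])\ne\emptyset .
\]
So a member of $E_i^{n+1}$ believes $E^m_{-i}$ at $h$ for $m=\ell_i^{n+1}([h])$. Apply Lemma C.2 to each such member and each history it allows, and take the closure of the union for each $m$. This shows that $(B^m)_{m\le n+1}$ is a tower.

(1) Add $B^\infty:=\bigcap_nB^n$. For finite $m$, obtain $D_i^{\infty,m}$ by applying Lemma C.1 to $(D_i^{n,m})_{n>m}$. Obtain $D_i^{\infty,\infty}$ by applying it to $(D_i^{n,n-1})_n$. If $\ell_i^\infty(g)=m$, then $\ell_i^n(g)=\min\{m,n-1\}$. So compactness provides the required on-forecasts, and we have a tower with $N=\infty$.

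Let $o\in\bigcap_n\out(E^n)$. For each $i$ and $n$, some sequence of successive positions in $B_i^n$ matches $o$. A diagonal limit is such a sequence in $B_i^\infty$. By (P2) and Lemma C.3, $o\in\out(E^\infty)$.

Let $F_i$ consist of the pairs $(\omega_i(\tau),\vartheta_i(\tau))$ with $n(\tau)=\infty$, over all the structures built in Step 4. We have just shown that $\out(F)=\out(E^\infty)$. If $h\in H(F_{-i})$, then $\ell_i^\infty=\infty$ along $h$, so members of $F_i$ believe $F_{-i}$ at $h$.

(2) Recode the game by taking the cells of the $N$-th grid as codes, and a single code for each talking player after its horizon. The rest of each action goes into the message. This changes neither $E^n$ nor $X^n_\eta$ for $n\le N$. Now all $K_i^t$ are finite. Construct the tower $(B^n)_{n\le N}$ as above, using this one grid at every level. There are only finitely many saturated families, since each is determined by its stages up to $T+1$.

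We show by induction on $n\le N$ that, for small $\eta$, the saturation of the positions of $X^n_\eta$ is $B^n$. Suppose that this holds up to $n<N$, and let $C_\eta$ be the saturation at level $n+1$. By Lemma C.4 and (P1), we have $C_\eta\supseteq B^{n+1}$. For the same reason, $X^m_{\eta,j}$ allows $h$ exactly when $B^m_j([h])\ne\emptyset$, for $m\le n$.

Suppose that $C_\eta=C$ along a sequence $\eta\downarrow0$. Lemma C.2 gives the self-generating sets required of $C$ with tolerance $\eps_{n+1}+\eta$. Lemma C.1 then gives them with tolerance $\eps_{n+1}$. So $(B^0,\dots,B^n,C)$ is a tower. By Lemma C.3 and (P1), every position in $C$ occurs in $E^{n+1}$, so $C\subseteq B^{n+1}$. As $C_\eta$ takes finitely many values, $C_\eta=B^{n+1}$ for all small $\eta$.

By (P2) and Lemmas C.3 and C.4, both $\out(E^N)$ and $\out(X^N_\eta)$ now consist exactly of the outcomes that are matched, for each $i$, by a sequence of successive positions in $B_i^N$.
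\end{proof}

\end{document}
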